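\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{enumitem}
\usepackage{dsfont, mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}

\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\Sph{\mathbb{S}}
\def\CC{\mathscr{C}}
\def\II{\mathscr{I}}
\def\TT{\mathscr{T}}
\def\one{\mathds{1}}
\def\Map{\operatorname{Map}}
\def\Fun{\operatorname{Fun}}
\def\id{\mathrm{id}}
\def\ev{\mathrm{ev}}
\def\coev{\mathrm{coev}}
\def\Sp{\mathrm{Sp}}
\def\cof{\operatorname{cof}}
\def\Supp{\operatorname{Supp}}
\def\Spc{\operatorname{Spc}}
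\def\Spec{\operatorname{Spec}}
\def\Perf{\operatorname{Perf}}

\title[Central maps from duality]{Compactly central localisations from duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Longbottom's classification of compactly central localisations. For a compact object $E$ of a stable rigid category, the map from the unit to the cofibre of the evaluation $DE \otimes E \to \one$ is central, and it presents the finite localisation away from $E$. Every compactly central localisation arises in this way.

This recovers the classification for spectra and for $p$-local spectra, including the fact that $L_n^f$ is compactly central. It also gives the classification for $D(X)$ on every quasicompact quasiseparated scheme $X$, with no hypothesis on line bundles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

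In this note $\CC$ is a stable, presentably symmetric monoidal $\infty$-category with unit $\one$. We always assume $\CC$ is \emph{rigid}: it is compactly generated, and an object is compact exactly when it is dualisable. The compact objects form a subcategory $\CC^\omega$, which therefore contains $\one$ and is closed under tensor products and duals. The dual of $E \in \CC^\omega$ is written $DE$, with structure maps $\ev: DE \otimes E \to \one$ and $\coev: \one \to E \otimes DE$. The examples to keep in mind are spectra $\Sp$, $p$-local spectra $\Sp_{(p)}$, and the derived category $D(X)$ of a quasicompact quasiseparated (qcqs) scheme. Subsection \ref{subsec: background} fixes terminology, and Subsection \ref{subsec: results} states the results and compares them with earlier work.

\subsection{Background on localisations}\label{subsec: background}

By a \emph{localisation} we mean an exact functor $L: \CC \to \CC$ with a natural map $\eta: \id \to L$ such that $L\eta$ and $\eta L$ are equivalences. Objects of $\ker L$ are \emph{acyclic}, and objects of the essential image $L\CC$ are \emph{local}. The local objects are those admitting no nonzero map from an acyclic, and any map $X \to X'$ with acyclic cofibre and local target is equivalent to $\eta_X$. We identify localisations which have the same kernel.

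Write $\langle N \rangle$ for the localising subcategory generated by a set of objects $N$. It is always the kernel of a localisation (see \cite{htt} Section 5.5.4). A localisation $L$ is \emph{finite} if $\ker L = \langle N \rangle$ with $N \subseteq \CC^\omega$. It is \emph{tensor-compatible} if $\ker L$ is a tensor ideal, and \emph{smashing} if $\eta_{\one} \otimes \id_X: X \to L\one \otimes X$ is the localisation of $X$ for every $X$.

\begin{notation}
For a set $N$ of compact objects, the \emph{localisation away from $N$} is the localisation $L_{/N}$ with
\[\ker L_{/N} = \langle E \otimes G : E \in N,\ G \in \CC^\omega \rangle.\]
When $N = \{E\}$ we write $L_{/E}$.
\end{notation}

A map $\alpha: \one \to A$ is the same thing as an $\E_0$-algebra. Let $J_\alpha$ be its image under the left adjoint of the forgetful functor from $\E_1$-algebras to $\E_0$-algebras. The adjunction provides a map $c: A \to J_\alpha$ such that $\overline{\alpha} = c \circ \alpha$ is the unit of $J_\alpha$.

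\begin{defn}[Longbottom, \cite{longbottom} Definitions 2.18 and 2.44]
A map $\alpha: \one \to A$ is \emph{central} if the maps $\alpha \otimes \id_A$ and $\id_A \otimes \alpha$ from $A$ to $A \otimes A$ are homotopic. It \emph{presents} a localisation $L$ if $\overline{\alpha} \otimes \id_X: X \to J_\alpha \otimes X$ is the $L$-localisation of $X$ for every $X$. A localisation is \emph{compactly central} if some central map with compact target presents it.
\end{defn}

\subsection{Main results}\label{subsec: results}

Longbottom \cite{longbottom} classified the compactly central localisations of $\Sp_{(p)}$, of $\Sp$, and of $D(X)$ when $X$ has an ample family of line bundles. The main difficulty is to find enough central maps. We show that one construction supplies them in every case.

\begin{constr}\label{constr: alpha}
For $E \in \CC^\omega$, define $\alpha_E$ by the cofibre sequence
\[DE \otimes E \xrightarrow{\ \ev\ } \one \xrightarrow{\ \alpha_E\ } A_E.\]
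\end{constr}

\begin{mainthm}[Theorem \ref{thm: main}]\label{intro: main}
For every compact $E$, the map $\alpha_E$ is central and presents $L_{/E}$. The compactly central localisations of $\CC$ are exactly the localisations $L_{/E}$.
\end{mainthm}

To classify compactly central localisations of a particular category, it remains only to say which finite localisations are localisations away from one object. For spectra this can be read off from the thick subcategory theorem, and we obtain Theorems 1 and 2 of \cite{longbottom}.

\begin{mainthm}[Theorem \ref{thm: p-local}]\label{intro: p-local}
The compactly central localisations of $\Sp_{(p)}$ are exactly the finite ones. In particular they include every $L_n^f$.
\end{mainthm}

\begin{mainthm}[Theorem \ref{thm: sp}]\label{intro: sp}
Let $L \not\simeq 0$ be a finite localisation of $\Sp$. Then $L$ is compactly central exactly when there are only finitely many primes $p$ for which $L|_{\Sp_{(p)}}$ is not the identity.
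\end{mainthm}

In general the answer can be read off from the Balmer spectrum, whose definition is recalled in Section \ref{sec: schemes}.

\begin{mainthm}[Theorem \ref{thm: balmer} and Corollary \ref{cor: schemes}]\label{intro: balmer}
For every stable rigid $\CC$, taking supports identifies compactly central localisations of $\CC$ with closed Thomason subsets of $\Spc(\CC^\omega)$. For every qcqs scheme $X$, it identifies compactly central localisations of $D(X)$ with closed Thomason subsets of $X$.
\end{mainthm}

Theorem \ref{intro: balmer} contains Theorems 3 and 4 of \cite{longbottom} and removes the hypothesis of an ample family. It also answers Question 4.12 there, which asks when this bijection holds, for all stable rigid categories.

Longbottom's proof starts from generalised Smith-Toda complexes, or from sections of line bundles, and builds maps that are zero or invertible on each Morava $K$-theory or residue field. A nilpotence theorem, together with averaging over cyclic permutations of orders $2$ and $3$, then shows that a sufficiently large tensor power of such a map is central (\cite{longbottom} Theorems 3.13 and 4.34). Here those steps are replaced by Proposition \ref{prop: criterion}: a map which vanishes after tensoring with its own cofibre is already central. Separately, \cite{longbottom} Subsection 2.3 proves that $J_\alpha$ is idempotent and compares it with a sequential colimit. Proposition \ref{prop: presented} identifies $J_\alpha$ directly instead.

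No result of \cite{longbottom} is assumed below, and the proof of Theorem \ref{intro: main} uses no nilpotence, periodicity or classification theorem. Like \cite{longbottom}, we do quote the classifications of thick ideals due to Hopkins-Smith, Thomason and Balmer, the first two of which rest on nilpotence theorems. They serve only to translate Theorem \ref{intro: main} into Theorems \ref{intro: p-local}--\ref{intro: balmer}.

The map $\alpha_E$ is well known. Its dual is the fibre of the coevaluation, whose vanishing on $E$ is used by Balmer to describe the thick tensor ideal generated by $E$ (\cite{balmersurj} Section 2). Mathew-Naumann-Noel construct finite localisations from tensor powers of maps of this kind (\cite{mnn} Section 3; compare Hogancamp \cite{hogancamp} Section 4). Its centrality has a precedent in Jeff Smith's theory of ideals, where the fibre $j$ of a ring map satisfies $j(a)b = aj(b)$ (see \cite{brunerisaksen} Lemma 2 and \cite{hovey}). For the ring map $\one \to E \otimes DE$, this identity is dual to the centrality of $\alpha_E$. What we add is a direct proof of centrality, and the observation that it settles the classification.

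\subsection{Structure of the paper}
Section \ref{sec: central} contains the whole proof of Theorem \ref{intro: main}. Theorems \ref{intro: p-local} and \ref{intro: sp} are deduced in Section \ref{sec: spectra}, and Theorem \ref{intro: balmer} in Section \ref{sec: schemes}. These last two Sections are independent of one another.

\section{Central maps and finite localisations}\label{sec: central}

After recalling a standard description of $L_{/N}$, we compute the localisation presented by any central map with compact target. We then show that $\alpha_E$ is such a map.

\subsection{Finite localisations}

The next Lemma is classical. We include its proof for completeness.

\begin{lem}[Miller \cite{miller}; \cite{axiomatic} Theorem 3.3.3]\label{lem: finite}
Let $N$ be a set of compact objects.
\begin{enumerate}[label=(\arabic*)]
    \item $\ker L_{/N}$ is the smallest localising tensor ideal containing $N$. \label{item: ideal}
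    \item $X$ is $L_{/N}$-local if and only if $E \otimes X \simeq 0$ for all $E \in N$. \label{item: local}
    \item $L_{/N}$ is smashing. \label{item: smashing}
\end{enumerate}
\end{lem}

\begin{proof}
Part \ref{item: ideal} holds because $\CC^\omega$ generates $\CC$ and the tensor product preserves colimits in each variable.

For compact $G$ we have $\Map(E \otimes G, X) \simeq \Map(G, DE \otimes X)$, so $X$ is local if and only if $DE \otimes X \simeq 0$ for all $E \in N$. By the triangle identities, $E$ is a retract of $E \otimes DE \otimes E$ and $DE$ is a retract of $DE \otimes E \otimes DE$. Hence $DE \otimes X$ vanishes exactly when $E \otimes X$ does, which proves \ref{item: local}.

Both the acyclic and the local objects therefore form tensor ideals. So $\eta_{\one} \otimes \id_X$ has acyclic cofibre and local target, which proves \ref{item: smashing}.
\end{proof}

By \ref{item: ideal}, a finite tensor-compatible localisation is the localisation away from its compact acyclics. If $\CC = \langle \one \rangle$, as for $\Sp$, $\Sp_{(p)}$ and the derived category of a ring, then every localisation is tensor-compatible. Indeed, for acyclic $K$ the objects $X$ with $K \otimes X$ acyclic form a localising subcategory containing $\one$.

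\subsection{The localisation presented by a central map}

The following statement is due to Longbottom. The first half of our proof adapts the computations behind \cite{longbottom} Corollary 2.20 and Lemma 2.33.

\begin{prop}[cf \cite{longbottom} Corollary 2.24 and Lemma 4.25]\label{prop: presented}
Let $\one \xrightarrow{\alpha} A \xrightarrow{q} C$ be a cofibre sequence with $\alpha$ central and $A$ compact. Then $\alpha$ presents $L_{/C}$.
\end{prop}

\begin{proof}
The object $C$ is compact because $\one$ and $A$ are. Write $L = L_{/C}$ and $J = J_\alpha$. Since $L$ is smashing, it is enough to show that $J$ is local and that $L\overline{\alpha}$ is an equivalence.

Centrality gives
\[q \otimes \alpha \simeq (q \otimes \id_A) \circ (\id_A \otimes \alpha) \simeq (q \otimes \id_A) \circ (\alpha \otimes \id_A) \simeq 0.\]
Let $r: A \otimes J \to J$ be $c \otimes \id_J$ followed by the multiplication of $J$. It is a retraction of the first map in the cofibre sequence
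\[J \xrightarrow{\alpha \otimes \id_J} A \otimes J \xrightarrow{q \otimes \id_J} C \otimes J,\]
so $q \otimes \id_J$ has a section. On the other hand,
\[q \otimes \id_J \simeq (\id_C \otimes r) \circ (q \otimes \alpha \otimes \id_J) \simeq 0.\]
Thus $C \otimes J \simeq 0$, and $J$ is local by Lemma \ref{lem: finite} \ref{item: local}.

Since $\ker L$ is a tensor ideal, $L: \CC \to L\CC$ is a symmetric monoidal left adjoint, and so induces left adjoints on $\E_0$-algebras and on $\E_1$-algebras (\cite{ha} Proposition 2.2.1.9 and Remark 7.3.2.13). Their right adjoints commute with the forgetful functors, so $LJ$ is the free $\E_1$-algebra in $L\CC$ on the $\E_0$-algebra $L\alpha$. But $LC \simeq 0$, so $L\alpha$ is an equivalence, that is, an initial $\E_0$-algebra. Hence $LJ$ is an initial $\E_1$-algebra, which means that its unit $L\overline{\alpha}$ is an equivalence.
\end{proof}

\subsection{Construction of central maps}

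We need one standard fact about stable $\infty$-categories.

\begin{lem}\label{lem: filler}
Suppose a commutative square in $\CC$
\[\begin{tikzcd}
U \arrow[r, "u"] \arrow[d, "f"'] & X \arrow[d, "g"] \\
V \arrow[r, "v"'] & Y
\end{tikzcd}\]
induces the zero map $\cof f \to \cof g$. Then there is a map $\theta: V \to X$ with $\theta \circ f \simeq u$ and $g \circ \theta \simeq v$.
\end{lem}

\begin{proof}
The square is a morphism $f \to g$ in the stable category of arrows $\Fun(\Delta^1, \CC)$, where there is a fibre sequence $\id_X \to g \to (0 \to \cof g)$. The functor $\cof$ is left adjoint to $Z \mapsto (0 \to Z)$, so the hypothesis says that the composite $f \to g \to (0 \to \cof g)$ is null. The square therefore lifts to a morphism $f \to \id_X$. Take $\theta$ to be its component on targets.
\end{proof}

\begin{prop}\label{prop: criterion}
Let $\one \xrightarrow{\alpha} A \xrightarrow{q} C$ be a cofibre sequence. If $\id_C \otimes \alpha \simeq 0$, then $\alpha$ is central.
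\end{prop}

\begin{proof}
Evaluating the natural map $\id_X \otimes \alpha: X \to X \otimes A$ on the arrow $\alpha$ gives a commutative square
\[\begin{tikzcd}[column sep=large]
\one \arrow[r, "\alpha"] \arrow[d, "\alpha"'] & A \arrow[d, "\alpha \otimes \id_A"] \\
A \arrow[r, "\id_A \otimes \alpha"'] & A \otimes A.
\end{tikzcd}\]
The induced map on vertical cofibres is $\id_C \otimes \alpha \simeq 0$. By Lemma \ref{lem: filler} there is a map $\theta: A \to A$ with
\[\theta \circ \alpha \simeq \alpha \qquad \text{and} \qquad \id_A \otimes \alpha \simeq (\alpha \otimes \id_A) \circ \theta \simeq \alpha \otimes \theta.\]
The first relation lets us write $\theta - \id_A \simeq k \circ q$ for some $k: C \to A$. The second then gives
\[\id_A \otimes \alpha - \alpha \otimes \id_A \simeq \alpha \otimes (k \circ q) \simeq (\id_A \otimes k) \circ (\alpha \otimes \id_C) \circ q.\]
This is null, because $\alpha \otimes \id_C$ differs from $\id_C \otimes \alpha$ by the symmetry of the tensor product.
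\end{proof}

\begin{thm}\label{thm: main}
For every compact $E$, the map $\alpha_E$ of Construction \ref{constr: alpha} is central and presents $L_{/E}$. A localisation of $\CC$ is compactly central if and only if it is $L_{/E}$ for some compact $E$.
\end{thm}

\begin{proof}
The triangle identity $\id_E \simeq (\id_E \otimes \ev) \circ (\coev \otimes \id_E)$ gives
\[\id_E \otimes \alpha_E \simeq \big(\id_E \otimes (\alpha_E \circ \ev)\big) \circ (\coev \otimes \id_E) \simeq 0.\]
The cofibre of $\alpha_E$ is $C = \Sigma DE \otimes E$, so $\id_C \otimes \alpha_E \simeq 0$ as well. By Proposition \ref{prop: criterion}, $\alpha_E$ is central. Its target is compact, so by Proposition \ref{prop: presented} it presents $L_{/C}$. Since $C$ is a tensor multiple of $E$ and $E$ is a retract of $E \otimes \Sigma^{-1} C$, these two objects generate the same localising tensor ideal. Hence $L_{/C} \simeq L_{/E}$, and $L_{/E}$ is compactly central.

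Conversely, Proposition \ref{prop: presented} shows that every compactly central localisation is the localisation away from one compact object.
\end{proof}

\section{Compactly central localisations of spectra}\label{sec: spectra}

We now apply Theorem \ref{thm: main} to $\Sp_{(p)}$ and $\Sp$. The \emph{type} of a compact $p$-local spectrum $X$ is the least integer $m \geq 0$ for which the Morava $K$-theory $K(m)_* X$ is nonzero, or $\infty$ if there is no such integer. Here $K(0) = H\Q$. Let $\TT_m \subseteq \Sp_{(p)}^\omega$ consist of the objects of type at least $m$. By definition, $L_n^f$ is the finite localisation with kernel $\langle \TT_{n+1} \rangle$.

\begin{thm}[Hopkins-Smith, \cite{hopkinssmith} Theorem 7]\label{thm: thick}
Every thick subcategory of $\Sp_{(p)}^\omega$ equals $\TT_m$ for some $0 \leq m \leq \infty$. Consequently, a thick subcategory containing an object of type $m$ contains $\TT_m$.
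\end{thm}

\begin{thm}[\cite{longbottom} Theorem 1]\label{thm: p-local}
The compactly central localisations of $\Sp_{(p)}$ are exactly the finite ones. If $E$ has type $n+1$, then $\alpha_E$ presents $L_n^f$.
\end{thm}

\begin{proof}
Compactly central localisations are finite by Theorem \ref{thm: main}. Given a finite localisation $L$, let $E$ be a compact acyclic of least type. By Theorem \ref{thm: thick}, every compact acyclic lies in the thick subcategory generated by $E$. So $L \simeq L_{/E}$, which is presented by the central map $\alpha_E$.
\end{proof}

\begin{remark}
The presentation has an explicit size, since no tensor power is taken. If a type $n+1$ complex $E$ is built from $d$ cells, then $L_n^f$ is presented by a central map whose target is built from $d^2 + 1$ cells.
\end{remark}

For the integral statement, write $X_{(p)} = X \otimes \Sph_{(p)}$, where $\Sph$ is the sphere spectrum. The passage to one prime at a time is standard (compare \cite{balmerspectra} Section 9).

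\begin{thm}[\cite{longbottom} Theorem 2]\label{thm: sp}
Let $L \not\simeq 0$ be a finite localisation of $\Sp$, and let $P$ be the set of primes $p$ for which $L|_{\Sp_{(p)}}$ is not the identity. Then $L$ is compactly central if and only if $P$ is finite.
\end{thm}

\begin{proof}
Let $N$ be the set of compact acyclics, so that $L \simeq L_{/N}$. We first show that every $X \in N$ has $H\Q \otimes X \simeq 0$. If not, then for every $p$ the acyclic spectrum $X_{(p)}$ has type $0$, so $\Sph_{(p)}$ is acyclic by Theorem \ref{thm: thick}. As $L$ is smashing, this gives $(L\Sph)_{(p)} \simeq 0$ for all $p$, and hence $L \simeq 0$, contrary to assumption.

For $X \in N$, compactness now gives $[X, X] \otimes \Q \cong [X, H\Q \otimes X] = 0$. Some integer $M \geq 1$ therefore annihilates $\id_X$, and so annihilates $\pi_* X$. It follows that
\begin{equation}\label{eq: split}
X_{(p)} \simeq 0 \text{ for } p \nmid M, \qquad X \simeq \bigoplus_{p \mid M} X_{(p)}. \tag{$\ast$}
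\end{equation}

Suppose $L$ is compactly central. By Theorem \ref{thm: main}, $L \simeq L_{/E}$ for some $E \in N$. By Lemma \ref{lem: finite} \ref{item: local}, every $p$-local spectrum is $L$-local whenever $E_{(p)} \simeq 0$. So $P$ is finite by \eqref{eq: split}.

Conversely, suppose $P$ is finite. For each $p \in P$, choose $E_p \in N$ such that $(E_p)_{(p)}$ has the least possible type, and put $E = \bigoplus_{p \in P} E_p \in N$. Let $X \in N$. If $p \in P$, then the tensor ideal $\ker L_{/E}$ contains $(E_p)_{(p)}$, so it contains $X_{(p)}$ by Theorem \ref{thm: thick}. If $p \notin P$, then $\Sph_{(p)}$ is $L$-local, so $X_{(p)} \simeq 0$ by Lemma \ref{lem: finite} \ref{item: local}. By \eqref{eq: split} we conclude that $X \in \ker L_{/E}$. Thus $L \simeq L_{/E}$, which is compactly central by Theorem \ref{thm: main}.
\end{proof}

This completes the classification for $\Sp$, because all compactly central localisations are finite and the zero localisation is $L_{/\Sph}$.

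\section{Compactly central localisations of \texorpdfstring{$D(X)$}{D(X)}}\label{sec: schemes}

We first restate Theorem \ref{thm: main} in terms of supports for general $\CC$, and then specialise to schemes.

\subsection{The Balmer spectrum}

A proper thick tensor ideal of $\CC^\omega$ is \emph{prime} if it contains $E$ or $F$ whenever it contains $E \otimes F$. The primes are the points of $\Spc(\CC^\omega)$. The set of primes not containing $E$ is denoted $\Supp(E)$, and these sets form a basis of closed subsets. A subset is \emph{Thomason} if it is a union of closed subsets with quasicompact complement. The \emph{support} of a localisation is the union of the supports of its compact acyclics. We use the following published results.

\begin{enumerate}[label=(\roman*)]
    \item $\Spc(\CC^\omega)$ is a spectral space. Its closed subsets with quasicompact complement are exactly the sets $\Supp(E)$, and $\Supp(E \oplus F) = \Supp(E) \cup \Supp(F)$ (\cite{balmer} Section 2, in particular Lemma 2.6 and Proposition 2.14). \label{fact: spectral}
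    \item A thick tensor ideal of $\CC^\omega$ is determined by the union of the supports of its objects. This is \cite{balmer} Theorem 4.10 for radical ideals, and all thick tensor ideals are radical by \cite{balmer} Proposition 4.4, since $E$ is a retract of $E \otimes DE \otimes E$. \label{fact: classification}
    \item If $\II \subseteq \CC^\omega$ is thick, then $\langle \II \rangle \cap \CC^\omega = \II$ (\cite{neeman} Lemma 2.2). \label{fact: neeman}
    \item A spectral space is compact in its constructible topology, which is generated by the quasicompact opens and their complements (\cite{hochster} Theorem 1). \label{fact: patch}
\end{enumerate}

\begin{thm}\label{thm: balmer}
Taking supports is a bijection from compactly central localisations of $\CC$ to closed Thomason subsets of $\Spc(\CC^\omega)$. Every finite tensor-compatible localisation with closed support is compactly central.
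\end{thm}

\begin{proof}
Let $\II \subseteq \CC^\omega$ be the thick tensor ideal generated by a compact object $E$. Then $\ker L_{/E} = \langle \II \rangle$, whose compact objects are $\II$ by \ref{fact: neeman}. A prime contains $\II$ exactly when it contains $E$, so $L_{/E}$ has support $\Supp(E)$. This is a closed Thomason subset by \ref{fact: spectral}.

Conversely, let $Y = \bigcup_i \Supp(E_i)$ be a closed Thomason subset. In the constructible topology $Y$ is closed and each $\Supp(E_i)$ is open. By \ref{fact: patch}, finitely many of these sets cover $Y$, so $Y = \Supp(E)$ for a finite direct sum $E$ of the $E_i$ (cf \cite{longbottom} Lemma 4.6).

Finally, a finite tensor-compatible localisation is determined by its compact acyclics, and hence by its support, using \ref{fact: classification}. That support is Thomason by \ref{fact: spectral}. Both assertions now follow from Theorem \ref{thm: main}.
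\end{proof}

\subsection{Schemes}

Let $X$ be a qcqs scheme, and $D(X)$ the derived $\infty$-category of complexes with quasicoherent cohomology. This category is compactly generated with $D(X)^\omega = \Perf(X)$ (\cite{bvdb} Theorem 3.1.1), and the perfect complexes are the dualisable ones (\cite{stacks} Tags 0FPC and 0FPD), so it is rigid. Sending a point $x$ to the ideal of perfect complexes with zero stalk at $x$ is a homeomorphism $X \cong \Spc(\Perf(X))$ (\cite{bks} Theorem 9.5, building on \cite{thomason} Theorem 3.15 and \cite{balmer} Corollary 5.6). Theorem \ref{thm: balmer} therefore specialises as follows.

\begin{cor}[cf \cite{longbottom} Theorems 3 and 4]\label{cor: schemes}
For any qcqs scheme $X$, taking supports is a bijection from compactly central localisations of $D(X)$ to closed Thomason subsets of $X$. This includes $D(R)$ and $\Spec R$ for any commutative ring $R$. \qed
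\end{cor}

\begin{example}
Let $X$ be the affine plane over a field with its origin doubled. A line bundle on $X$ is trivial on both copies of the plane, and its transition function is a unit on the punctured plane, hence constant. So every section of a line bundle vanishes at both origins or at neither, and a single origin $o$ is not an intersection of zero loci of such sections. Nevertheless the localisation with support $\{o\}$ is compactly central. It is presented by $\alpha_E$, where $E$ is the skyscraper sheaf of the residue field at $o$, which is perfect because $X$ is regular.
\end{example}

\end{document}
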